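\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cF}{\mathcal{F}_k}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\mm}{\mathbf{m}}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title[Weighted bilinear multipliers in Dunkl setting]{A Short Proof of the Weighted Bilinear Multiplier Theorems in Dunkl Setting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the one and two-weight inequalities of Mukherjee and Parui for bilinear Dunkl multipliers, end-points included. It needs no Littlewood--Paley theory, Fourier series or sharp maximal function. It also lowers the number $L$ of derivatives required of the symbol from $L>2d+2\lfloor d_k\rfloor+4$ to $L>2d_k$, where $d_k$ is the homogeneous dimension. Their weighted inequalities for multilinear Dunkl--Calder\'on--Zygmund operators are recovered on the way.
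\end{abstract}

\maketitle

\section{Introduction}

The differential-difference operators of Dunkl \cite{Du} attach to each finite reflection group $G$ a deformation of Fourier analysis on $\R^d$. The exponential is replaced by the Dunkl kernel $E_k$, Lebesgue measure by a measure $\mu$ of homogeneous dimension $d_k\ge d$, and the Fourier transform by the Dunkl transform $\cF$. A bounded function $\mm$ on $\R^{2d}$ then defines the bilinear multiplier
\begin{equation}\label{Tm}
\cT_{\mm}(f_1,f_2)(x)=\iint \mm(\xi,\eta)\,\cF f_1(\xi)\,\cF f_2(\eta)\,E_k(ix,\xi)E_k(ix,\eta)\,d\mu(\xi)\,d\mu(\eta).
\end{equation}
We consider symbols $\mm\in C^L(\R^{2d}\setminus\{0\})$ with
\begin{equation}\label{CM}
|\partial_\xi^\alpha\partial_\eta^\beta \mm(\xi,\eta)|\le C_{\alpha,\beta}\,(|\xi|+|\eta|)^{-|\alpha|-|\beta|},\qquad |\alpha|+|\beta|\le L.
\end{equation}

In the classical setting $k=0$, the study of these operators goes back to Coifman and Meyer \cite{CM}. The full range of exponents is due to Kenig and Stein \cite{KS} and to Grafakos and Torres \cite{GT}, and the theory of multiple weights to Lerner et al.\ \cite{LOPTT}.

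In Dunkl setting, the one-dimensional case was studied in \cite{AGS} and radial symbols in \cite{Wr}. For arbitrary groups and symbols, Mukherjee and Parui \cite[Theorems 5.4 and 5.5]{MP} proved one and two-weight inequalities when $L>2d+2\lfloor d_k\rfloor+4$. They first use Banach-valued singular integrals to prove two Littlewood--Paley theorems with control of a modulation parameter. These are combined with a Fourier series expansion of the symbol to bound $\cT_\mm$ without weights. The weights are then introduced by a multilinear Calder\'on--Zygmund theory based on the sharp maximal function. Recently Bui and Mukherjee \cite{BM} obtained the unweighted bounds in the Banach range for $L>d_k$. Their proof uses Littlewood--Paley theory, vector-valued maximal inequalities and the pointwise estimates for $E_k$ from \cite{CLWW}, and it does not treat weights or end-points. We know of no proof of the weighted theorems other than the one in \cite{MP}.

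Our aim is to prove these theorems more simply, and for all $L>2d_k$ (Theorem \ref{main}). In particular fewer derivatives do suffice, which was asked in \cite[Remark 5.6]{MP}. There are three simplifications.

First, \emph{no preliminary bound for $\cT_\mm$ itself is needed}. We cut the symbol into three conical pieces. By Plancherel's theorem the pieces are bounded from $L^2\times L^2$ to $L^1$, from $L^2\times L^\infty$ to $L^2$ and from $L^\infty\times L^2$ to $L^2$, respectively. These exponents differ, but that does no harm, because each piece is a singular integral in its own right. This half-page argument replaces Section 3 and the proof of Theorem 7.1 of \cite{MP}.

Second, \emph{smoothness of the kernel follows from its size}. At a single scale the kernel is band-limited in the ordinary Euclidean sense, so Bernstein's argument bounds its gradient in all three variables at once. Only decay in the distance between orbits is used. The additional Euclidean decay carried through \cite{MP} plays no role.

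Third, \emph{the real-variable part reduces to averages over orbits of balls}. In the end-point estimate, all the terms containing a bad function are bounded by one product of integrable functions. The weights then enter through one good-$\lambda$ inequality, which gives the strong and weak types together.

Several ingredients are borrowed. The three pieces are those of Coifman and Meyer. Bounding a paraproduct at one convenient triple of exponents and leaving the others to Calder\'on--Zygmund theory is a familiar Euclidean device; compare \cite{BMNT,Tao}. Single-scale bounds are also applied to spectrally localized functions in \cite{BM}. Lemma \ref{decay} and the identity behind it are due to Dziuba\'nski and Hejna \cite{DH2}; we include the short proof. The weighted form of Bernstein's argument goes back to Peetre \cite{Pe}. Using the cancellation on the smallest cube comes from \cite{GT}, and the splitting in Proposition \ref{local} from \cite{LOPTT}; both also occur in \cite{MP}. The good-$\lambda$ argument follows the pattern of \cite{CF,St,JT}. For linear operators, the sufficiency of bounds in the orbit distance also underlies the chamber lifting of \cite{HLLSW}, which we do not use.

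Sections \ref{prel} and \ref{weights} state the results that we quote. These are basic facts of linear Dunkl analysis and of Muckenhoupt weights, and no result proved in \cite{MP} is among them. The main theorems are stated in Section \ref{statements}. The one on singular integrals is proved in Section \ref{proofCZ}, and the one on multipliers in Section \ref{proofmult}. The value of the constant $C$ may change at each occurrence, and $a\sim b$ means $C^{-1}a\le b\le Ca$.

\section{Preliminaries of Dunkl Theory}\label{prel}

Fix a root system $R\subset\R^d$ with $|\lambda|^2=2$ for $\lambda\in R$. Let $G$ be the group generated by the reflections $\sigma_\lambda x=x-\langle\lambda,x\rangle\lambda$, and let $k\ge0$ be a $G$-invariant function on $R$. Put
\[
d\mu(x)=c_k\prod_{\lambda\in R}|\langle\lambda,x\rangle|^{k(\lambda)}\,dx,\qquad d_k=d+\sum_{\lambda\in R}k(\lambda),
\]
with $c_k$ chosen so that $\int e^{-|x|^2/2}d\mu=1$. We write $\|\cdot\|_q$ for the norm of $L^q=L^q(d\mu)$, and $\mathcal O(S)=\bigcup_{\sigma\in G}\sigma S$. The orbit distance $d_G(x,y)=\min_{\sigma\in G}|\sigma x-y|$ satisfies the triangle inequality, and $\big||x|-|y|\big|\le d_G(x,y)\le|x-y|$.

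The volume $V(x,r)=\mu(B(x,r))$ of a closed Euclidean ball is $G$-invariant in $x$, satisfies $V(tx,tr)=t^{d_k}V(x,r)$, and is comparable to $r^d\prod_\lambda(|\langle\lambda,x\rangle|+r)^{k(\lambda)}$. Hence
\begin{equation}\label{vol}
\begin{gathered}
C^{-1}(s/r)^d\le V(x,s)/V(x,r)\le C(s/r)^{d_k}\quad\text{if } s\ge r,\\
V(x,r)\sim V(y,r)\quad\text{if } d_G(x,y)\le r.
\end{gathered}
\end{equation}

The \emph{Dunkl operators}
\[
T_jf(x)=\partial_jf(x)+\sum_{\lambda\in R}\frac{k(\lambda)}2\,\lambda_j\,\frac{f(x)-f(\sigma_\lambda x)}{\langle\lambda,x\rangle}
\]
satisfy $\int (T_jf)g\,d\mu=-\int f\,T_jg\,d\mu$ for $f\in C^1_c$ and $g\in C^1$. The \emph{Dunkl kernel} $E_k(\cdot,y)$, $y\in\mathbb C^d$, is the unique analytic solution of $T_jf=y_jf$ $(1\le j\le d)$, $f(0)=1$. It is symmetric, and $E_k(tx,y)=E_k(x,ty)$ and $E_k(\sigma x,\sigma y)=E_k(x,y)$ for $t\in\mathbb C$, $\sigma\in G$. The \emph{Dunkl transform}
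\[
\cF f(\xi)=\int f(x)E_k(-i\xi,x)\,d\mu(x)
\]
preserves the Schwartz class $\mathcal S(\R^d)$ and is unitary on $L^2$, with $\cF^{-1}f(x)=\cF f(-x)$. For all this see \cite{dJ,Ro2}. We need three more facts.

\begin{enumerate}[label=(D\arabic*)]
\item\label{D1} (R\"osler \cite{Ro1}.) For each $\xi\in\R^d$ there is a probability measure $\nu_\xi$ on $B(0,|\xi|)$ such that $E_k(ix,\xi)=\int e^{i\langle x,u\rangle}d\nu_\xi(u)$ for all $x\in\R^d$. In particular $|E_k(ix,\xi)|\le1$.
\item\label{D2} (The diagonal bound for the heat kernel; see \cite[(3.6)]{DH1} or \cite[Lemma 3.1]{DH2}.) For all $x\in\R^d$,
\[
\int_{|\xi|\le2}|E_k(ix,\xi)|^2\,d\mu(\xi)\le C\,V(x,1)^{-1}.
\]
\item\label{D3} (The support of a Dunkl translate \cite[Theorem 1.7]{DH1}.) If $F\in L^2$ and $\supp\cF F\subset B(0,r)$, then the Dunkl transform of $E_k(i\,\cdot,\xi)F$ is supported in $\mathcal O(B(\xi,r))$. It therefore vanishes outside $\{\zeta:|\xi|-r\le|\zeta|\le|\xi|+r\}$.
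\end{enumerate}

\section{Maximal Functions and Muckenhoupt Weights}\label{weights}

A \emph{weight} is a locally $\mu$-integrable function that is positive almost everywhere. Write $v(S)=\int_Sv\,d\mu$ and $\langle f\rangle_B=\mu(B)^{-1}\int_Bf\,d\mu$, where $B$ always denotes a Euclidean ball. We say that $v\in A^k_\infty$ if $\sup_B\langle v\rangle_B\langle v^{1-q'}\rangle_B^{q-1}<\infty$ for some $1<q<\infty$. In that case there is $\theta>0$ such that
\begin{equation}\label{Ainf}
C^{-1}\Big(\frac{\mu(S)}{\mu(Q)}\Big)^{1/\theta}\le\frac{v(S)}{v(Q)}\le C\Big(\frac{\mu(S)}{\mu(Q)}\Big)^{\theta}
\end{equation}
for all balls or cubes $Q$ and all measurable $S\subset Q$; see \cite[Chapter I]{ST}.

Let $1\le p_1,\dots,p_n<\infty$ and $1/p=\sum_j1/p_j$. For weights $v,w_1,\dots,w_n$ consider the condition
\begin{equation}\label{AP}
\sup_B\ \langle v\rangle_B^{1/p}\prod_{j=1}^n\big\langle w_j^{-\tau p_j'/p_j}\big\rangle_B^{1/(\tau p_j')}<\infty,
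\end{equation}
in which the $j$th factor means $(\operatorname{ess\,inf}_Bw_j)^{-1}$ if $p_j=1$. For $\tau=1$ it is written $(v,\vec w)\in A^k_{\vec P}$. For $\tau>1$ it is the \emph{bump condition}. The next definition collects the cases treated in \cite{MP}.

\begin{defn}\label{adm}
The pair $(\vec w,Y)$ is \emph{admissible} in each of the following cases.
\begin{enumerate}[label=(\roman*)]
\item Some $p_j=1$, $v\in A_\infty^k$, $(v,\vec w)\in A^k_{\vec P}$, and $Y=L^{p,\infty}(v\,d\mu)$.
\item All $p_j>1$, $v\in A^k_\infty$, \eqref{AP} holds for some $\tau>1$, and $Y=L^p(v\,d\mu)$.
\item Some $p_j=1$, $v=\prod_jw_j^{p/p_j}$, $(v,\vec w)\in A^k_{\vec P}$, and $Y=L^{p,\infty}(v\,d\mu)$.
\item All $p_j>1$, $v=\prod_jw_j^{p/p_j}$, $(v,\vec w)\in A^k_{\vec P}$, and $Y=L^p(v\,d\mu)$.
\end{enumerate}
\end{defn}

Like \cite{MP}, we quote the weighted bounds for the maximal function $\cM\vec f(x)=\sup_{B\ni x}\prod_j\langle|f_j|\rangle_B$ on the space of homogeneous type $(\R^d,|x-y|,\mu)$.

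\begin{thm}[{\cite[Proposition 4.3 and Theorems 4.4, 4.6, 4.7]{GLMY}}]\label{maxthm}
If $(\vec w,Y)$ is admissible, then $v\in A^k_\infty$ and $\|\cM\vec f\|_Y\le C\prod_j\|f_j\|_{L^{p_j}(w_jd\mu)}$.
\end{thm}

We shall work with the orbit averages and their maximal function,
\[
\cA_rf(x)=\frac1{V(x,r)}\int_{d_G(x,y)\le r}|f(y)|\,d\mu(y),\qquad \cM_G\vec f=\sup_{r>0}\prod_{j=1}^n\cA_rf_j.
\]
By \eqref{vol} and Schur's test,
\begin{equation}\label{schur}
\|\cA_rf\|_q\le C\|f\|_q\qquad(r>0,\ 1\le q\le\infty).
\end{equation}
Also $\cM_G\vec f\le\cM(f_1^G,\dots,f_n^G)$, where $f^G=\sum_{\sigma\in G}|f\circ\sigma|$. So if $(\vec w,Y)$ is admissible and the $w_j$ are $G$-invariant, then
\begin{equation}\label{MG}
\|\cM_G\vec f\|_Y\le C\prod_{j=1}^n\|f_j\|_{L^{p_j}(w_jd\mu)}.
\end{equation}

Finally, let $0<\delta\le1$ and $t>0$. For $X=(x,\vec y)=(x,y_1,\dots,y_n)$ put
\[
D(X)=\max_jd_G(x,y_j),\qquad \Phi_t(X)=\Big(\frac t{t+D(X)}\Big)^{\delta}\,V\big(x,t+D(X)\big)^{-n}.
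\]
Splitting the domain of integration into the sets where $r/2<t+D\le r$, $r\in2^\Z$, we get
\begin{equation}\label{basic}
\int\Phi_t(x,\vec y)\prod_{j=1}^n|f_j(y_j)|\,d\mu(y_j)\le C\sum_{r\in2^\Z,\ r\ge t}\Big(\frac tr\Big)^\delta\prod_{j=1}^n\cA_rf_j(x).
\end{equation}

\section{Statements of Main Theorems}\label{statements}

\subsection{Multilinear singular integrals}
Let $\cE$ be the space of finite linear combinations of indicators of half-open dyadic cubes. It is dense in $L^q(w\,d\mu)$ for every weight $w$ and every $q<\infty$.

\begin{defn}\label{CZ}
An $n$-linear map $\cT$ from $\cE^n$ to measurable functions is an \emph{orbit singular integral} with constant $C_\cT$ if the following hold for some $0<\delta\le1$ and some function $K$ on $\{D>0\}$.
\begin{enumerate}[label=(T\arabic*)]
\item\label{T1} $\cT\vec f(x)=\int K(x,\vec y)\prod_jf_j(y_j)\,d\mu(y_j)$ for a.e.\ $x\notin\bigcap_j\mathcal O(\supp f_j)$.
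\item\label{T2} $|K(X)|\le C_\cT\,V(x,D(X))^{-n}$.
\item\label{T3} If $X'$ differs from $X$ in only one of the $n+1$ entries, and $|X-X'|\le D(X)/2$, then
\[
|K(X)-K(X')|\le C_\cT\Big(\frac{|X-X'|}{D(X)}\Big)^\delta V(x,D(X))^{-n}.
\]
\item\label{T4} $\|\cT\vec f\|_{L^{q,\infty}(d\mu)}\le C_\cT\prod_j\|f_j\|_{q_j}$ for some $1\le q_1,\dots,q_n\le\infty$ with $1/q=\sum_j1/q_j>0$.
\end{enumerate}
\end{defn}

It is important for us that some of the $q_j$ may be infinite.

\begin{thm}\label{CZthm}
Let $\cT$ be an orbit singular integral, $v\in A^k_\infty$ and $0<p<\infty$. Let $Y$ be $L^p(v\,d\mu)$ or $L^{p,\infty}(v\,d\mu)$. Then
\begin{equation}\label{CF}
\|\cT\vec f\|_Y\le CC_\cT\|\cM_G\vec f\|_Y\qquad(\vec f\in\cE^n),
\end{equation}
where $C$ depends on $\cT$ only through $n$, $\delta$ and the $q_j$. If $(\vec w,Y)$ is admissible and the $w_j$ are $G$-invariant, it follows that $\|\cT\vec f\|_Y\le CC_\cT\prod_j\|f_j\|_{L^{p_j}(w_jd\mu)}$.
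\end{thm}

This contains \cite[Theorems 5.2 and 5.3]{MP}; see Remark \ref{compare}.

\subsection{Bilinear multiplier operators}

\begin{thm}\label{main}
Let $L>2d_k$ be an integer, and let $\mm\in C^L(\R^{2d}\setminus\{0\})$ satisfy \eqref{CM}. Let $1\le p_1,p_2<\infty$ and $1/p=1/p_1+1/p_2$. If $w_1,w_2$ are $G$-invariant weights and $((w_1,w_2),Y)$ is admissible, then
\[
\|\cT_\mm(f_1,f_2)\|_Y\le C\,\|f_1\|_{L^{p_1}(w_1d\mu)}\|f_2\|_{L^{p_2}(w_2d\mu)}
\]
for all $f_j\in L^{p_j}(w_j\,d\mu)$. Here $\cT_\mm$ is given by \eqref{Tm} on Schwartz functions and is extended by continuity.
\end{thm}

Since $2d+2\lfloor d_k\rfloor+4>2d_k$, cases (i) and (ii) of Definition \ref{adm} give \cite[Theorem 5.4]{MP}, and cases (iii) and (iv) give \cite[Theorem 5.5]{MP}. The choice $w_1=w_2=1$ gives the unweighted theorem \cite[Theorem 7.1]{MP}, which is now a consequence instead of a step in the proof.

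\section{Proof of the Weighted Inequalities for Singular Integrals}\label{proofCZ}

In this section $\cT$ is an orbit singular integral, normalized so that $C_\cT=1$. By \ref{T3} and \eqref{vol}, if $X'$ differs from $X$ in one entry, then
\begin{equation}\label{holder}
|K(X)-K(X')|\le C\,\Phi_\ell(X)\qquad\text{whenever } |X-X'|\le\ell\le D(X)/2.
\end{equation}
For a dyadic cube $Q$ of diameter $\ell_Q$, let
\[
Q^*=\{x:d_G(x,y)\le2\ell_Q\text{ for some }y\in Q\}.
\]
This set is $G$-invariant, and $\mu(Q^*)\le C\mu(Q)$.

\begin{prop}\label{weak}
For $\vec f\in\cE^n$ and $s>0$,
\[
\mu\{|\cT\vec f|>s\}\le C\Big(s^{-1}\prod_j\|f_j\|_1\Big)^{1/n}.
\]
\end{prop}

\begin{proof}
We may assume $\|f_j\|_1=1$. Given $\alpha>0$, let $\mathcal Q_j$ be the family of maximal dyadic cubes on which the $\mu$-average of $|f_j|$ exceeds $\alpha$. It is finite because $f_j\in\cE$. All terms of the Calder\'on--Zygmund decomposition $f_j=g_j+\sum_{Q\in\mathcal Q_j}b_{j,Q}$ belong to $\cE$. The function $b_{j,Q}$ vanishes off $Q$ and has $\mu$-integral zero, and
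\[
\|g_j\|_\infty\le C\alpha,\quad \|g_j\|_1\le1,\quad\sum_{Q\in\mathcal Q_j}\|b_{j,Q}\|_1\le2,\quad\sum_{Q\in\mathcal Q_j}\mu(Q)\le1/\alpha.
\]
Put
\[
\Omega=\bigcup_j\bigcup_{Q\in\mathcal Q_j}Q^*,\qquad
\beta_j=\sum_{Q\in\mathcal Q_j}\ \sum_{r\in2^\Z,\ r\ge\ell_Q}(\ell_Q/r)^{\delta/n}\cA_rb_{j,Q}.
\]
Then $\mu(\Omega)\le C/\alpha$, and $\|\beta_j\|_1\le C$ by \eqref{schur}. We claim that
\begin{equation}\label{product}
|\cT\vec f-\cT\vec g|\le C\prod_{j=1}^n(\alpha+\beta_j)\qquad\text{a.e.\ outside }\Omega.
\end{equation}

Indeed, $\cT\vec f-\cT\vec g$ is a finite sum of terms $\cT\vec h$, where $h_j=b_{j,Q_j}$ for $j$ in a nonempty set $J$, and $h_j=g_j$ otherwise. Let $Q_i$ be the smallest of the cubes $Q_j$, $j\in J$, and let $\ell=\ell_{Q_i}$. If $x\notin\Omega$ and $y_i\in Q_i$, then $D(x,\vec y)>2\ell$. As $h_i$ has integral zero, we may subtract from the kernel in \ref{T1} its value with $y_i$ replaced by the centre of $Q_i$. So \eqref{holder} and \eqref{basic} give
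\[
|\cT\vec h(x)|\le C\alpha^{n-|J|}\sum_{r\in2^\Z,\ r\ge\ell}(\ell/r)^\delta\prod_{j\in J}\cA_rb_{j,Q_j}(x).
\]
Here $(\ell/r)^\delta\le\prod_{j\in J}(\ell_{Q_j}/r)^{\delta/n}$. Moreover $\cA_rb_{j,Q_j}(x)=0$ for $r<\ell_{Q_j}$, because $x\notin Q_j^*$. A sum of products of nonnegative numbers is at most the product of the sums, so
\[
|\cT\vec h(x)|\le C\alpha^{n-|J|}\prod_{j\in J}\ \sum_{r\in2^\Z,\ r\ge\ell_{Q_j}}(\ell_{Q_j}/r)^{\delta/n}\cA_rb_{j,Q_j}(x).
\]
Summing over the cubes and over $J$ proves \eqref{product}.

Since $\|g_j\|_{q_j}\le C\alpha^{1-1/q_j}$, condition \ref{T4} gives $\mu\{|\cT\vec g|>\alpha^n\}\le C/\alpha$. Also $\mu\{\beta_j>\alpha\}\le C/\alpha$. By \eqref{product}, $|\cT\vec f|\le C\alpha^n$ outside a set of measure at most $C/\alpha$. As $\alpha$ is arbitrary, the proposition follows.
\end{proof}

\begin{prop}\label{local}
Let $\vec f\in\cE^n$, let $Q$ be a dyadic cube, and let $x_0\in Q$. There is $c\in\mathbb C$ such that for all $s>0$,
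\[
\mu\{x\in Q:|\cT\vec f(x)-c|>s\}\le C\big(\cM_G\vec f(x_0)/s\big)^{1/n}\mu(Q).
\]
\end{prop}

\begin{proof}
Write $\ell=\ell_Q$ and $M=\cM_G\vec f(x_0)$. Let $U$ be the union of the dyadic cubes of diameter $\ell$ that meet $Q^*$, and put $h_j=f_j\chi_U\in\cE$. Since $d_G(x_0,\cdot)\le4\ell$ on $U$,
\begin{equation}\label{near}
\prod_j\|h_j\|_1\le V(x_0,4\ell)^nM\le C\mu(Q)^nM.
\end{equation}
By multilinearity and \ref{T1}, the difference $\cT\vec f-\cT\vec h$ agrees a.e.\ on $Q$ with
\[
I(x)=\int_{\vec y\notin U^n}K(x,\vec y)\prod_jf_j(y_j)\,d\mu(y_j).
\]
For $x\in Q$ and $\vec y\notin U^n$ we have $D(x,\vec y)>2\ell$, so this integral converges by \ref{T2}. Take $c=I(x_0)$. By \eqref{holder} and \eqref{basic}, $|I-c|\le C_0M$ on $Q$ for some constant $C_0$. If $s\ge2C_0M$, the set to be estimated therefore lies, up to a null set, in $\{|\cT\vec h|>s/2\}$, and we apply Proposition \ref{weak} and \eqref{near}. If $s<2C_0M$, the trivial bound $\mu(Q)$ suffices.
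\end{proof}

\begin{proof}[Proof of Theorem \ref{CZthm}]
Put $F=\cT\vec f$ and $W_\alpha=\{|F|>\alpha\}$. We first show that for all $\alpha>0$ and all sufficiently small $\gamma>0$,
\begin{equation}\label{goodlambda}
v(W_{2\alpha})\le C\gamma^{\theta/n}\,v(W_\alpha)+v\{\cM_G\vec f>\gamma\alpha\}.
\end{equation}
By Proposition \ref{weak}, $\mu(W_\alpha)<\infty$. Hence $W_\alpha$ is covered, up to a null set, by the maximal dyadic cubes $Q$ with $\mu(Q\cap W_\alpha)>\mu(Q)/2$. The cubes contained in $\{\cM_G\vec f>\gamma\alpha\}$ contribute at most the last term of \eqref{goodlambda}.

Any other such cube $Q$ contains a point $x_0$ with $\cM_G\vec f(x_0)\le\gamma\alpha$. Apply Proposition \ref{local} to the dyadic parent $\widehat Q$ of $Q$, with $s=\alpha/2$. We obtain a constant $c$ and a set $S\subset\widehat Q$ such that
\[
|F-c|\le\alpha/2\ \text{ on }\widehat Q\setminus S,\qquad\mu(S)\le C\gamma^{1/n}\mu(Q).
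\]
By the maximality of $Q$, we have $|F|\le\alpha$ on at least half of $\widehat Q$. For small $\gamma$ this half is not contained in $S$. Hence $|c|\le3\alpha/2$, and so $Q\cap W_{2\alpha}\subset S$. The two inequalities in \eqref{Ainf} now give
\[
v(Q\cap W_{2\alpha})\le C\gamma^{\theta/n}v(Q)\le C\gamma^{\theta/n}v(Q\cap W_\alpha).
\]
Summing over the disjoint cubes $Q$ proves \eqref{goodlambda}.

To prove \eqref{CF} we may assume $\cM_G\vec f\in Y$. For $x$ outside a large ball $B$ centred at the origin, $|x|/2\le d_G(x,\cdot)\le2|x|$ on the supports of the $f_j$. So \ref{T1} and \ref{T2} give $|F|\le C\cM_G\vec f$ a.e.\ outside $B$. It follows that $F_N=\min(|F|,N)$ belongs to $Y$ for every $N>0$. Inequality \eqref{goodlambda} remains true for the level sets of $F_N$, since its left side then vanishes when $2\alpha\ge N$.

Fix $\gamma$ so small that $C\gamma^{\theta/n}\le2^{-p-1}$ in \eqref{goodlambda}. If $Y=L^p(v\,d\mu)$, integrate against $p\alpha^{p-1}d\alpha$. If $Y=L^{p,\infty}(v\,d\mu)$, multiply by $\alpha^p$ and take the supremum. In both cases
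\[
2^{-p}\|F_N\|_Y^p\le2^{-p-1}\|F_N\|_Y^p+\gamma^{-p}\|\cM_G\vec f\|_Y^p.
\]
Absorbing the first term on the right and letting $N\to\infty$ gives \eqref{CF}. The last assertion of the theorem follows from Theorem \ref{maxthm} and \eqref{MG}.
\end{proof}

\begin{rem}\label{approx}
Every $f\in\mathcal S(\R^d)$ is a pointwise limit of functions $f^{(i)}\in\cE$ with $|f^{(i)}|\le|f|$. Indeed, on each dyadic cube $Q\subset[-2^i,2^i)^d$ of side $2^{-i}$, take a value of $f$ of least modulus on $\overline Q$, and take zero elsewhere. The convergence also holds in $L^q$ for $q<\infty$. By Fatou's lemma, which is valid in both spaces $Y$, inequality \eqref{CF} passes to Schwartz functions whenever $\cT(f_1^{(i)},\dots,f_n^{(i)})\to\cT\vec f$ a.e.\ along a subsequence.
\end{rem}

\begin{rem}\label{compare}
An operator as in \cite[Theorems 5.2 and 5.3]{MP} satisfies \ref{T4} with finite $q_j$, so it extends to $\cE^n$ by continuity. The kernel bounds of \cite[Definition 5.1]{MP} imply \ref{T2} and \ref{T3}, because $d_G(x,y)\le|x-y|$. The kernel representation is assumed there for functions in $C_c^\infty$. It yields \ref{T1} by mollification, since $K(x,\cdot)$ is bounded where $D(x,\cdot)$ is bounded below. Thus Theorem \ref{CZthm} and Remark \ref{approx} give both of those theorems.
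\end{rem}

\section{Proof of the Weighted Inequalities for Multipliers}\label{proofmult}

We begin with a linear estimate, valid for every root system and every integer $L\ge0$.

\begin{lem}[cf.\ \cite{DH2}]\label{decay}
For $a\in C^L(\R^d)$ supported in $B(0,2)$, let
\[
H_a(x,y)=\int a(\xi)E_k(ix,\xi)E_k(-iy,\xi)\,d\mu(\xi).
\]
Then
\[
|H_a(x,y)|\le C_L\|a\|_{C^L}\,(1+d_G(x,y))^{-L}\,V(x,1)^{-1/2}V(y,1)^{-1/2}.
\]
\end{lem}

\begin{proof}
For $L=0$ use the Cauchy--Schwarz inequality and \ref{D2}. Let $L\ge1$ and argue by induction. For $\lambda\in R$ the function
\[
a_\lambda(\xi)=\frac{a(\xi)-a(\sigma_\lambda\xi)}{\langle\lambda,\xi\rangle}=\int_0^1\big\langle\lambda,\nabla a(\xi-s\langle\lambda,\xi\rangle\lambda)\big\rangle\,ds
\]
is supported in $B(0,2)$, and $\|a_\lambda\|_{C^{L-1}}\le C\|a\|_{C^L}$. By the definition of $T_j$,
\[
T_j(ag)=a\,T_jg+(\partial_ja)\,g+\sum_{\lambda\in R}\frac{k(\lambda)}2\lambda_j\,a_\lambda\,(g\circ\sigma_\lambda).
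\]
Take $g=E_k(ix,\cdot)$, integrate against $E_k(-iy,\cdot)$, and integrate by parts on the left. This gives
\[
i(y_j-x_j)H_a(x,y)=H_{\partial_ja}(x,y)+\sum_{\lambda\in R}\frac{k(\lambda)}2\lambda_j\,H_{a_\lambda}(\sigma_\lambda x,y).
\]
Neither $d_G(x,y)$ nor $V(x,1)$ changes when $x$ is replaced by $\sigma_\lambda x$. So the induction hypothesis yields
\[
(1+|x-y|)\,|H_a(x,y)|\le C\|a\|_{C^L}(1+d_G(x,y))^{1-L}\,V(x,1)^{-1/2}V(y,1)^{-1/2}.
\]
It remains to recall that $d_G(x,y)\le|x-y|$.
\end{proof}

From now on $n=2$, $L>2d_k$ and $\delta=\min(1/2,L-2d_k)$, and $\mm$ satisfies \eqref{CM}. Fix a smooth $\psi\ge0$ on $\R^{2d}$, supported in $\{1/2\le|\zeta|\le2\}$, with $\sum_{t\in2^\Z}\psi(t\zeta)=1$ for $\zeta\ne0$. For $t\in2^\Z$ put $\mm_t(\zeta)=\mm(\zeta)\psi(t\zeta)$ and $\cT_t=\cT_{\mm_t}$. As $\mm_t$ has compact support, \eqref{Tm} defines $\cT_t(f_1,f_2)(x)$ for all $f_1,f_2\in L^2$ and all $x$. By Plancherel's theorem,
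\begin{equation}\label{rep}
\cT_t(f_1,f_2)(x)=\iint K_t(x,y_1,y_2)f_1(y_1)f_2(y_2)\,d\mu(y_1)\,d\mu(y_2),
\end{equation}
where $K_t$ is the bounded function of $X=(x,y_1,y_2)$ given by
\[
K_t(X)=\iint\mm_t(\xi,\eta)E_k(ix,\xi)E_k(ix,\eta)E_k(-iy_1,\xi)E_k(-iy_2,\eta)\,d\mu(\xi)\,d\mu(\eta).
\]

\begin{lem}\label{scale}
We have $|K_t|+t|\nabla K_t|\le C\Phi_t$ on $\R^{3d}$, uniformly in $t$.
\end{lem}

\begin{proof}
Replacing $\mm$ by $\mm(\cdot/t)$ preserves \eqref{CM} and replaces $K_1(X)$ by $t^{2d_k}K_t(tX)$. Also $\Phi_1(X)=t^{2d_k}\Phi_t(tX)$. So we may take $t=1$.

Consider the root system $(R\times\{0\})\cup(\{0\}\times R)$ in $\R^{2d}$, with multiplicity $k$ on each factor. Its measure and its Dunkl kernel are the tensor squares of $\mu$ and $E_k$. The unit ball at $(y_1,y_2)$ has volume comparable to $V(y_1,1)V(y_2,1)$, and the orbit distance from $(x,x)$ to $(y_1,y_2)$ is at least $D=D(X)$. For this root system $K_1(X)=H_{\mm_1}((x,x),(y_1,y_2))$, so Lemma \ref{decay} gives
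\[
|K_1(X)|\le C(1+D)^{-L}\,V(x,1)^{-1}V(y_1,1)^{-1/2}V(y_2,1)^{-1/2}.
\]
By \eqref{vol}, $V(x,1+D)\le C(1+D)^{d_k}V(z,1)$ for $z=x,y_1,y_2$. Therefore
\[
|K_1(X)|\le C(1+D)^{2d_k-L}\,V(x,1+D)^{-2}\le C\Phi_1(X).
\]

By \ref{D1}, $K_1$ is the integral of the exponentials $e^{i\langle X,\Xi\rangle}$ against a finite measure on $\{\Xi\in\R^{3d}:|\Xi|\le8\}$. Fix $\varphi\in\mathcal S(\R^{3d})$ with $\int\varphi(Z)e^{-i\langle Z,\Xi\rangle}dZ=1$ for $|\Xi|\le8$. Then $K_1=\varphi*K_1$, where $*$ is the ordinary convolution on $\R^{3d}$. Since $D$ is a Lipschitz function, \eqref{vol} gives $\Phi_1(X-Z)\le C(1+|Z|)^{2d_k+1}\Phi_1(X)$. Hence
\[
|\nabla K_1|\le|\nabla\varphi|*|K_1|\le C\,|\nabla\varphi|*\Phi_1\le C\Phi_1.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The open cones
\[
\Gamma_0=\{|\xi|/3<|\eta|<3|\xi|\},\qquad\Gamma_1=\{|\eta|<|\xi|/2\},\qquad\Gamma_2=\{|\xi|<|\eta|/2\}
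\]
cover $\R^{2d}\setminus\{0\}$. Take a subordinate smooth partition of unity, homogeneous of degree zero. Multiplication by its members preserves \eqref{CM}, so we may assume that $\mm$ vanishes outside one of the cones. We show that for every finite set $\Lambda\subset2^\Z$, the sum $\cT^\Lambda=\sum_{t\in\Lambda}\cT_t$ is an orbit singular integral with constant independent of $\Lambda$.

\medskip
\noindent\underline{The kernel conditions.}
By \eqref{rep}, \ref{T1} holds with $K=\sum_{t\in\Lambda}K_t$. Let $D=D(X)>0$. By \eqref{vol},
\[
\Phi_t(X)\le C\,V(x,D)^{-2}\min\{(t/D)^\delta,(D/t)^{2d}\}.
\]
Summing over $t$ and using Lemma \ref{scale}, we get \ref{T2}. Next let $X'$ be as in \ref{T3}, and put $h=|X-X'|$. On the segment from $X$ to $X'$ we have $\Phi_t\sim\Phi_t(X)$. Since $0<\delta<1$, Lemma \ref{scale} gives
\[
|K(X)-K(X')|\le\frac C{V(x,D)^2}\sum_{t\in2^\Z}\min\Big(1,\frac ht\Big)\Big(\frac tD\Big)^\delta\le\frac C{V(x,D)^2}\Big(\frac hD\Big)^\delta.
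\]
This is \ref{T3}.

\medskip
\noindent\underline{The initial bound \ref{T4}.}
Lemma \ref{scale}, \eqref{basic}, H\"older's inequality and \eqref{schur} show that, uniformly in $t$,
\begin{equation}\label{single}
\|\cT_t(f_1,f_2)\|_1\le C\|f_1\|_2\|f_2\|_2,\qquad\|\cT_t(f_1,f_2)\|_2\le C\|f_1\|_2\|f_2\|_\infty
\end{equation}
for $f_1,f_2\in L^2$. Let $P_t$ be the orthogonal projection of $L^2$ onto the functions whose Dunkl transform vanishes outside $\{1/8\le t|\xi|\le8\}$. No point lies in more than seven of these annuli. So by Plancherel's theorem,
\begin{equation}\label{orth}
\sum_{t\in\Lambda}\|P_tf\|_2^2\le7\|f\|_2^2,\qquad\Big\|\sum_{t\in\Lambda}P_tu_t\Big\|_2^2\le7\sum_{t\in\Lambda}\|u_t\|_2^2
\end{equation}
for $f,u_t\in L^2$. Now let $f_1,f_2\in\cE$.

Suppose that $\mm$ vanishes outside $\Gamma_0$. Where $\mm_t\ne0$, both $t|\xi|$ and $t|\eta|$ lie in $[1/8,2]$. Hence $\cT_t(f_1,f_2)=\cT_t(P_tf_1,P_tf_2)$. By \eqref{single}, the Cauchy--Schwarz inequality and \eqref{orth},
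\[
\|\cT^\Lambda(f_1,f_2)\|_1\le C\sum_{t\in\Lambda}\|P_tf_1\|_2\|P_tf_2\|_2\le C\|f_1\|_2\|f_2\|_2.
\]

Suppose that $\mm$ vanishes outside $\Gamma_1$. Where $\mm_t\neq0$ we have $1/4\le t|\xi|\le2$. Thus
\[
\cT_t(f_1,f_2)=\int_{1/4\le t|\xi|\le2}\cF f_1(\xi)\,E_k(i\,\cdot,\xi)F_\xi\,d\mu(\xi),\qquad F_\xi=\cF^{-1}\big(\mm_t(\xi,\cdot)\cF f_2\big).
\]
The integral converges absolutely in $L^2$, because $\|F_\xi\|_2\le C\|f_2\|_2$. The Dunkl transform of $F_\xi$ is supported in $B(0,|\xi|/2)$. By \ref{D3}, that of $E_k(i\,\cdot,\xi)F_\xi$ is supported in $\{\zeta:|\xi|/2\le|\zeta|\le3|\xi|/2\}$, so the integrand lies in the range of $P_t$. Hence $\cT_t(f_1,f_2)=P_t\cT_t(P_tf_1,f_2)$, and by \eqref{orth} and \eqref{single},
\[
\|\cT^\Lambda(f_1,f_2)\|_2^2\le C\sum_{t\in\Lambda}\|P_tf_1\|_2^2\|f_2\|_\infty^2\le C\|f_1\|_2^2\|f_2\|_\infty^2.
\]
For $\Gamma_2$, interchange $f_1$ and $f_2$. So \ref{T4} holds in all three cases.

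\medskip
\noindent\underline{Conclusion.}
Theorem \ref{CZthm} now gives
\[
\|\cT^\Lambda(f_1,f_2)\|_Y\le C\|\cM_G(f_1,f_2)\|_Y
\]
for $f_1,f_2\in\cE$, with $C$ independent of $\Lambda$. The kernel of $\cT^\Lambda$ is bounded, so by \eqref{rep} and Remark \ref{approx} the same inequality holds for Schwartz functions. For these, dominated convergence in \eqref{Tm} shows that $\cT^\Lambda(f_1,f_2)\to\cT_\mm(f_1,f_2)$ pointwise as $\Lambda$ increases to $2^\Z$. By Fatou's lemma and \eqref{MG},
\[
\|\cT_\mm(f_1,f_2)\|_Y\le C\|\cM_G(f_1,f_2)\|_Y\le C\|f_1\|_{L^{p_1}(w_1d\mu)}\|f_2\|_{L^{p_2}(w_2d\mu)}.
\]
The Schwartz functions in $L^{p_j}(w_j\,d\mu)$ form a dense subspace, and $Y$ is complete. So $\cT_\mm$ has a unique bounded extension, and the proof is finished.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AGS} B. Amri, A. Gasmi and M. Sifi, Linear and bilinear multiplier operators for the Dunkl transform, \emph{Mediterr. J. Math.} 7 (2010), 503--521.

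\bibitem{BMNT} \'A. B\'enyi, D. Maldonado, A. R. Nahmod and R. H. Torres, Bilinear paraproducts revisited, \emph{Math. Nachr.} 283 (2010), 1257--1276.

\bibitem{BM} T. A. Bui and S. Mukherjee, The bilinear H\"ormander multiplier theorem for the Dunkl transforms, arXiv:2612.14526.

\bibitem{CLWW} D.-C. Chang, J. Li, C. Wen and L. Wu, Non-radial Dunkl multipliers at the $L^2$-Sobolev threshold, arXiv:2609.14298.

\bibitem{CF} R. R. Coifman and C. Fefferman, Weighted norm inequalities for maximal functions and singular integrals, \emph{Studia Math.} 51 (1974), 241--250.

\bibitem{CM} R. R. Coifman and Y. Meyer, Commutateurs d'int\'egrales singuli\`eres et op\'erateurs multilin\'eaires, \emph{Ann. Inst. Fourier} 28 (1978), no.~3, 177--202.

\bibitem{dJ} M. F. E. de Jeu, The Dunkl transform, \emph{Invent. Math.} 113 (1993), 147--162.

\bibitem{Du} C. F. Dunkl, Differential-difference operators associated to reflection groups, \emph{Trans. Amer. Math. Soc.} 311 (1989), 167--183.

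\bibitem{DH1} J. Dziuba\'nski and A. Hejna, H\"ormander's multiplier theorem for the Dunkl transform, \emph{J. Funct. Anal.} 277 (2019), 2133--2159.

\bibitem{DH2} J. Dziuba\'nski and A. Hejna, Remarks on Dunkl translations of non-radial kernels, \emph{J. Fourier Anal. Appl.} 29 (2023); arXiv:2211.02518.

\bibitem{GLMY} L. Grafakos, L. Liu, D. Maldonado and D. Yang, Multilinear analysis on metric spaces, \emph{Dissertationes Math.} 497 (2014).

\bibitem{GT} L. Grafakos and R. H. Torres, Multilinear Calder\'on--Zygmund theory, \emph{Adv. Math.} 165 (2002), 124--164.

\bibitem{HLLSW} Y. Han, M.-Y. Lee, J. Li, E. Sawyer and L. Wu, Calder\'on-type commutators and chamber lifting in the Dunkl setting, arXiv:2605.25808.

\bibitem{JT} B. Jawerth and A. Torchinsky, Local sharp maximal functions, \emph{J. Approx. Theory} 43 (1985), 231--270.

\bibitem{KS} C. E. Kenig and E. M. Stein, Multilinear estimates and fractional integration, \emph{Math. Res. Lett.} 6 (1999), 1--15.

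\bibitem{LOPTT} A. K. Lerner, S. Ombrosi, C. P\'erez, R. H. Torres and R. Trujillo-Gonz\'alez, New maximal functions and multiple weights for the multilinear Calder\'on--Zygmund theory, \emph{Adv. Math.} 220 (2009), 1222--1264.

\bibitem{MP} S. Mukherjee and S. Parui, Weighted bilinear multiplier theorems in Dunkl setting via singular integrals, arXiv:2311.04754.

\bibitem{Pe} J. Peetre, On spaces of Triebel--Lizorkin type, \emph{Ark. Mat.} 13 (1975), 123--130.

\bibitem{Ro1} M. R\"osler, Positivity of Dunkl's intertwining operator, \emph{Duke Math. J.} 98 (1999), 445--463.

\bibitem{Ro2} M. R\"osler, Dunkl operators: theory and applications, in \emph{Orthogonal Polynomials and Special Functions}, Lecture Notes in Math. 1817, Springer, 2003, 93--135.

\bibitem{St} J.-O. Str\"omberg, Bounded mean oscillation with Orlicz norms and duality of Hardy spaces, \emph{Indiana Univ. Math. J.} 28 (1979), 511--544.

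\bibitem{ST} J.-O. Str\"omberg and A. Torchinsky, \emph{Weighted Hardy Spaces}, Lecture Notes in Math. 1381, Springer, 1989.

\bibitem{Tao} T. Tao, Lecture notes 6 for Math 247B, UCLA, 2007.

\bibitem{Wr} B. Wr\'obel, Approaching bilinear multipliers via a functional calculus, \emph{J. Geom. Anal.} 28 (2018); arXiv:1609.01083.

\end{thebibliography}

\end{document}
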